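\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Map}{\mathrm{Map}}

\begin{document}
\title[Planar open books with two twists]{Stein fillings of planar open books\\ with two non-boundary Dehn twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider planar monodromies made of boundary twists and the Dehn twists along two arbitrary intersecting curves. Under a sharp condition on which boundary components are twisted, we show that there are at most two positive factorizations up to Hurwitz equivalence, and we determine exactly when there are two. The supported contact 3-manifold therefore has at most two Stein fillings up to Stein deformation. It has only one if the intersection number of the curves has no prime factor congruent to $1$ modulo $4$. This extends and strengthens a theorem of Kaloti and Li. We also give infinitely many examples with two fillings that are not homotopy equivalent.
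\end{abstract}

\maketitle

\section{\textbf{Introduction}}

A \textit{Stein filling} of a closed contact 3-manifold $(M,\xi)$ is a compact Stein domain whose boundary, with its complex tangencies, is $(M,\xi)$. When such a filling exists, one would like to list all of them.

Complete lists are known for several families. Eliashberg \cite{El} treated the standard $S^3$. McDuff \cite{Mc} and Lisca \cite{Li} treated universally tight lens spaces, and the remaining lens spaces were settled in \cite{CL,ER}. For planar open books, Wendl \cite{We} reduced the problem to finding the positive factorizations of the monodromy. Plamenevskaya and Van Horn-Morris \cite{PV} used this to prove uniqueness theorems; see also \cite{Pl}. Kaloti and Li \cite{KL} handled monodromies containing two intersecting curves. For one explicit family of pairs, all meeting in four points, they obtained uniqueness up to diffeomorphism, and for a subfamily coming from twist knots, uniqueness up to symplectic deformation. Christian and Menke \cite{CM} later proved that Legendrian surgery on any knot in $(S^3,\xi_{std})$ that has been stabilized with both signs has a unique exact filling. In the other direction, Baykur \cite{Ba} recently found a product of five twists on a planar page with infinitely many Stein fillings; see also \cite{Oz}.

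In this paper we allow the two curves to be arbitrary. Let $\Sigma$ be a compact connected planar surface with boundary components $c_0,\dots,c_n$, and let $\tau_i$ be the right-handed twist parallel to $c_i$. Let $A$ and $B$ be curves with geometric intersection number $I(A,B)>0$, and put
\[
\Phi=\tau_0^{m_0}\tau_1^{m_1}\cdots\tau_n^{m_n}\,\tau_A\tau_B,\qquad m_i\geq0 .
\]
Call $c_i$ \textit{untwisted} if $m_i=0$. We use the following condition.
\begin{itemize}
\item[(H)] Some boundary component is untwisted. Each side of $A$ or of $B$ that contains three or more boundary components contains an untwisted one.
\end{itemize}
For example, (H) holds if two untwisted components are separated by both curves, as they are in \cite{KL}.

Uniqueness fails in this generality. If $x$ and $y$ are any two Dehn twists, then
\begin{equation}\label{eq:basic}
x\cdot (yx^{-1})\,y\,(yx^{-1})^{-1}=(xyx^{-1})\cdot(yxy^{-1}),
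\end{equation}
and each side is a product of two Dehn twists. This identity is the first of a family. For odd $d\geq3$ and even $s$ prime to $d$, set
\[
u_{s/d}(x,y)=y^{\epsilon_1}x^{\epsilon_2}y^{\epsilon_3}\cdots x^{\epsilon_{d-1}},\qquad \epsilon_i=(-1)^{\lfloor si/d\rfloor}.
\]
Such words are familiar from presentations of 2-bridge knot groups, and $u_{2/3}=yx^{-1}$. We call $(A,B)$ \textit{exceptional} if $B$ is the image of some curve $Y$ under $u_{s/d}(\tau_A,\tau_Y)$, for some $s$ and $d$.

\begin{theorem}\label{thm:main}
Suppose that $I(A,B)>0$ and that \textup{(H)} holds. Let $(M,\xi)$ be supported by $(\Sigma,\Phi)$.
\begin{enumerate}
\item If $(A,B)$ is not exceptional, then $\Phi$ has exactly one positive factorization up to Hurwitz equivalence. If $(A,B)$ is exceptional, it has exactly two, and the two Lefschetz fibrations are not isomorphic.
\item The manifold $(M,\xi)$ has at most two Stein fillings up to Stein deformation, and at most two minimal weak symplectic fillings up to symplectic deformation. If $(A,B)$ is not exceptional, the filling is unique in both senses.
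\end{enumerate}
\end{theorem}

The intersection number alone often decides the matter.

\begin{corollary}\label{cor:arith}
If in addition $I(A,B)$ has no prime factor congruent to $1$ modulo $4$, for instance if $I(A,B)<10$, then the filling is unique in both senses. In particular, every contact manifold in \cite[Theorem 1.1]{KL} has a unique Stein filling up to Stein deformation.
\end{corollary}

We also obtain a statement about Legendrian surgeries that has no stabilization hypothesis.

\begin{corollary}\label{cor:leg}
Let $A$ and $B$ be intersecting curves, each separating $c_0$ from $c_n$. Realize $B$ as a Legendrian knot on a page of the open book $(\Sigma,\tau_1\cdots\tau_{n-1}\tau_A)$ of $(S^3,\xi_{std})$. Legendrian surgery along $B$ yields a contact manifold with at most two Stein fillings up to Stein deformation, and with only one unless $(A,B)$ is exceptional.
\end{corollary}

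The bound in Theorem~\ref{thm:main} is optimal. So is (H), as a condition on the set of untwisted components.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item Infinitely many contact manifolds are supported by a four-holed sphere with monodromy $\tau_A\tau_B$ and have exactly two Stein fillings, whose fundamental groups are non-isomorphic 2-bridge knot groups.
\item Let $I(A,B)>0$, and prescribe a set of untwisted components that violates \textup{(H)}. For all large values of the remaining exponents, $(M,\xi)$ has Stein fillings with different Euler characteristics. The number of Euler characteristics that occur is unbounded over all such examples.
\end{enumerate}
\end{theorem}

The closest algebraic result is due to Degtyarev and Salepci \cite{DS}. They showed that an element of $PSL(2,\mathbb Z)$ has at most two Hurwitz classes of factorizations into two Dehn twists; see also the examples of Auroux \cite{Au}. We borrow their idea of reading factorizations as reflection symmetries of a cyclic word. Multiplicities come from \cite{PV}. Cutting along fixed arcs and using Thurston's construction follow \cite{KL}, although we use the whole Teichm\"uller disk where \cite{KL} uses the stretch factor.

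Section~\ref{sec:background} collects the facts we need about mapping classes and fillings. Section~\ref{sec:proofs} contains the proofs.

\section{\textbf{Background}}\label{sec:background}

\subsection{\textbf{Planar mapping class groups}}

Let $\Map(\Sigma)$ be the group of isotopy classes of diffeomorphisms fixing the boundary pointwise. We sometimes allow punctures, each of which must be fixed. Products are composed as functions. A \textit{curve} is an isotopy class of simple closed curves not bounding a disk. It \textit{cuts off} the set of boundary components and punctures on either one of its sides. Intersection numbers of curves in $\Sigma$ are even.

Choose one boundary component as the outer one, and call the other components and the punctures \textit{holes}. Write $[C]$ for the set of holes that $C$ separates from the outer component. Capping off gives homomorphisms to $\mathbb Z$, the \textit{multiplicity} $M_i$ of a boundary hole $i$ and the \textit{joint multiplicity} $M_{i,j}$ of two holes \cite{PV,KL}. The value $M_i(\tau_C)$ is $1$ if $i\in[C]$, the value $M_{i,j}(\tau_C)$ is $1$ if $i,j\in[C]$, and both are $0$ otherwise.

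\begin{lemma}\label{lem:arcs}
Let $\gamma$ be an embedded arc from $\partial\Sigma$ to $\partial\Sigma$ or to a puncture.
\begin{enumerate}
\item If a product of Dehn twists, all of the same handedness, fixes $\gamma$ up to isotopy, then so does each factor.
\item Suppose that $\gamma$ joins two different boundary components. Then $\tau_C$ fixes $\gamma$ if and only if $C$ can be isotoped off $\gamma$. A relation among such twists also holds in $\Sigma$ cut along $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Arcs with a given initial point are ordered from left to right. Mapping classes preserve this order, and right-handed twists move every arc weakly to the right \cite{HKM}. If the $g_i$ are right-handed and their product fixes $\gamma$, then $\gamma\leq g_1\gamma\leq g_1g_2\gamma\leq\dots\leq\gamma$. This proves (1), the left-handed case following by inversion. Part (2) is standard; the last assertion follows from \cite[Theorem 3.18]{FM}.
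\end{proof}

We will use Thurston's construction \cite{Th}, \cite[Theorem 14.1]{FM}. Suppose that $X$ and $Y$ fill a punctured sphere and that $I(X,Y)=m$. Placing a unit square at each intersection point gives a flat structure. It is a single horizontal cylinder with core $X$, and also a single vertical cylinder with core $Y$, each of circumference $m$ and width $1$. The two twists are affine, with derivatives
\begin{equation}\label{eq:matrices}
\tau_X\mapsto\begin{pmatrix}1&m\\0&1\end{pmatrix},\qquad \tau_Y\mapsto\begin{pmatrix}1&0\\-m&1\end{pmatrix}.
\end{equation}
For $m\geq2$ these matrices freely generate a free group, and so do the twists along any two curves meeting at least twice \cite{Is}.

The flat structure spans a Teichm\"uller disk, a holomorphically and isometrically embedded hyperbolic plane in Teichm\"uller space; see \cite{HS}. The twists preserve this disk and act on it as parabolic isometries. The direction in which they turn about their fixed points is determined by their handedness. If $m\geq3$, then $\tau_X\tau_Y$ is pseudo-Anosov, and its unique Teichm\"uller axis lies in the disk. Two distinct points of Teichm\"uller space lie in only one Teichm\"uller disk.

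\subsection{\textbf{Open books, Lefschetz fibrations and Stein fillings}}

A \textit{positive factorization} expresses a mapping class as a product of right-handed twists along curves. A \textit{Hurwitz move} replaces adjacent factors $(g,h)$ by $(ghg^{-1},g)$, and \textit{Hurwitz equivalence} is generated by these moves. We do not include global conjugation.

A positive factorization of length $r$ determines an allowable Lefschetz fibration $W\to D^2$. Here $W$ is $\Sigma\times D^2$ with $r$ 2-handles attached along the curves, so $\chi(W)=\chi(\Sigma)+r$. Isomorphism classes of such fibrations correspond to factorizations up to Hurwitz moves and orientation-preserving diffeomorphisms of the fiber. We use Wendl's theorem in the following strengthened form.

\begin{theorem}[\cite{We}, \cite{NW}, {\cite[Theorems 1.5 and 1.10]{LVW}}]\label{thm:wendl}
Let $(M,\xi)$ be supported by a planar open book $(\Sigma,\Phi)$. Each Hurwitz class of positive factorizations of $\Phi$ determines a Stein filling $W$ of $(M,\xi)$, up to Stein deformation equivalence. Every Stein filling is Stein deformation equivalent to one of these. Every minimal weak symplectic filling is symplectically deformation equivalent, as a weak filling, to one of these.
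\end{theorem}

\section{\textbf{Classification of Stein fillings}}\label{sec:proofs}

We first see how much the multiplicities say about a factorization of $\Phi$.

\begin{lemma}\label{lem:comb}
Assume that $I(A,B)>0$ and that \textup{(H)} holds. Every positive factorization of $\Phi$ is of one of the following types.
\begin{itemize}
\item[(a)] It consists of $m_i$ copies of $\tau_i$ for each $i$, and two more twists.
\item[(b)] The boundary components are partitioned into nonempty sets $O,P,Q_1,Q_2$, and $A,B$ cut off $O,P$ in some order. The factorization consists of $m_i$ copies of $\tau_i$ for each $c_i\in O\cup P$, one twist along a curve cutting off $P\cup Q_1$, one along a curve cutting off $P\cup Q_2$, and twists along curves cutting off subsets of $Q_1\cup Q_2$.
\end{itemize}
\end{lemma}

\begin{proof}
The outer component will always be untwisted. Call a curve $C$ \textit{large} if $[C]$ has at least two elements. The curves $A$ and $B$ are large, and they alone contribute to the numbers $M_{i,j}(\Phi)$. Suppose that the factorization contains two curves with hole sets $[A]$ and $[B]$. These use up all joint multiplicities, so no other curve is large, and the numbers $M_i(\Phi)$ give (a).

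Suppose first that one of the curves, say $A$, has all the untwisted components on one side. By (H), $[A]$ has exactly two elements. If $[B]$ also has two, the joint multiplicities add up to $2$. No curve can then enclose three holes, and the large curves have hole sets $[A]$ and $[B]$. Otherwise $[B]$ contains an untwisted hole $j$, and $j\notin[A]$. As $M_j(\Phi)=1$, exactly one curve encloses $j$, and the numbers $M_{i,j}(\Phi)$ show that its hole set is $[B]$. The one remaining unit of joint multiplicity requires a curve with hole set $[A]$. So we have (a).

Now suppose that both curves have untwisted components on both sides. A subset of $\{0,1\}^2$ that projects onto both factors contains two points differing in both coordinates. Hence two untwisted components are separated by both curves. Take one to be outer and call the other $j$. Put
\[
P=[A]\cap[B],\qquad Q=[A]\setminus[B],\qquad R=[B]\setminus[A].
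\]
As $M_j(\Phi)=2$, exactly two curves $A',B'$ of the factorization enclose $j$. The numbers $M_{i,j}(\Phi)$ show that both enclose $P$, that each hole in $Q\cup R$ is enclosed by exactly one of them, and that they enclose nothing else.

If $Q$ and $R$ are both nonempty, then $M_{q,r}(\Phi)=0$ for $q\in Q$ and $r\in R$. This forces $\{[A'],[B']\}=\{[A],[B]\}$, and we have (a). Otherwise, say $R=\emptyset$. Then $[A']=P\cup Q_1$ and $[B']=P\cup Q_2$ with $Q=Q_1\sqcup Q_2$. If $Q_1$ or $Q_2$ is empty, we have (a). If not, the only joint multiplicities left over are between $Q_1$ and $Q_2$, so all other large curves enclose subsets of $Q$. Let $O$ consist of the boundary components outside $P\cup Q$. The numbers $M_i(\Phi)$ now give (b).
\end{proof}

Type (b) has the multiplicities of a lantern substitution, and it does occur for disjoint curves. Counting alone therefore cannot exclude it. The case arises already in the family of \cite{KL}, for $k=1$ and $n\geq3$ in their notation, and it is not covered by the count in the proof of \cite[Lemma 3.1]{KL}.

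\subsection{\textbf{Excluding lantern substitutions}}

\begin{lemma}\label{lem:lantern}
Let $\Sigma$ be a planar surface with set of boundary components $O\sqcup P$ and set of punctures $Q=Q_1\sqcup Q_2$, where all four sets are nonempty. Let $E,F,A',B'$ cut off $P$, $O$, $P\cup Q_1$, $P\cup Q_2$ respectively, and let $C_1,\dots,C_t$ cut off subsets of $Q$. Suppose that the product of $\tau_E,\tau_F$ in some order equals the product of $\tau_{A'},\tau_{B'},\tau_{C_1},\dots,\tau_{C_t}$ in some order. Then $I(E,F)=0$.
\end{lemma}

\begin{proof}
We induct on $|O|+|P|$. If $|O|=1$ or $|P|=1$, one of $E,F$ is boundary parallel. So assume $|O|,|P|\geq2$. It suffices to find an arc joining two components of $P$ that misses all of the curves. By Lemma~\ref{lem:arcs}(2), we can then cut along it, which lowers $|P|$ and preserves the hypotheses.

Choose $h\in O$. Let $\Sigma_h$ be obtained by replacing $h$ with a puncture, and $\bar\Sigma$ by filling that puncture. The relation descends to both surfaces. By induction, $E$ and $F$ are disjoint in $\bar\Sigma$. Since each side of $F$ contains something outside $P$, the curve $F$ does not lie on the $P$-side of $E$. So there is an arc $\eta\subset\bar\Sigma$ that joins two components of $P$ and misses $E$ and $F$. By Lemma~\ref{lem:arcs}, each of the other curves can also be isotoped off $\eta$ in $\bar\Sigma$. Let $b$ be the initial point of $\eta$. We must find such an arc in $\Sigma_h$.

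\smallskip
\noindent\textit{Step 1: a tree.} Let $H\subset\Map(\Sigma_h)$ consist of the classes that fix $\eta$ once $h$ is forgotten. Let $T$ be the tree dual to the lifts of $\eta$ in the universal cover of $\bar\Sigma$, and fix a lift $\tilde h$ of $h$. Lifting each element of $H$ so that it fixes $\tilde h$ gives an action of $H$ on $T$ without inversions. As in the analogous construction for curves in \cite{KLS}, there are two equivariant bijections.
\begin{itemize}
\item Vertices correspond to isotopy classes of arcs $\eta'$ in $\Sigma_h$ that are isotopic to $\eta$ in $\bar\Sigma$. To $\eta'$ we assign the complementary region of its preimage that contains $\tilde h$.
\item Edges correspond to isotopy classes of embedded arcs $\gamma$ in $\Sigma_h$ from $h$ to $b$. To $\gamma$ we assign the lift of $\eta$ at which the lift of $\gamma$ from $\tilde h$ ends.
\end{itemize}
Indeed, the point-pushing group $\pi_1(\bar\Sigma,h)$ acts transitively on each of these four sets. It acts freely on edges. The stabilizer of the vertex assigned to $\eta'$ is $\pi_1(\bar\Sigma\setminus\eta',h)$, which fixes $\eta'$. So both assignments are bijective.

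Each twist in the relation lies in $H$ and fixes a vertex, since its curve misses some $\eta'$. We will show that they all fix a common vertex. By Lemma~\ref{lem:arcs}(2), the corresponding arc is then the one we need.

\smallskip
\noindent\textit{Step 2: a family of circles.} Let $Z$ be a sphere with $t+4$ boundary components. The relation defines a homomorphism $\rho\colon\pi_1(Z)\to H$ sending the standard boundary loops to
\[
\tau_E,\ \tau_F,\ \tau_{A'}^{-1},\ \tau_{B'}^{-1},\ \tau_{C_1}^{-1},\dots,\tau_{C_t}^{-1}
\]
in a suitable order. Label the boundary components of $Z$ by these curves. There is a $\rho$-equivariant map $f\colon\tilde Z\to T$ that sends each boundary component to a vertex and is transverse to the midpoints of edges. The preimage of the midpoints descends to finitely many disjoint circles in $Z$. Choose $f$ with as few circles as possible. If there are none, then $f(\tilde Z)$ lies in the union of the half-edges at one vertex, and the image of $\rho$ fixes that vertex.

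Suppose that there is a circle $\kappa$. Then $g=\rho(\kappa)$ fixes an edge $e$, and hence the corresponding arc $\gamma$ from $h$ to $b$.

\smallskip
\noindent\textit{Step 3: $\kappa$ does not separate $E,F,A',B'$.} Take the component containing $b$ as the outer boundary. Then $M_{h,j}(g)=0$ for every other hole $j$, because a pure 2-braid fixing an arc from a puncture to the boundary is trivial. Choose one side of $\kappa$, and let $\chi_C$ be $1$ if the component labelled $C$ lies on that side and $0$ otherwise. Up to inversion, $g$ is a product of conjugates of the images of the boundary loops on that side. The curves $E,F,A',B'$ enclose
\[
O\cup Q,\qquad O,\qquad O\cup Q_2,\qquad O\cup Q_1
\]
respectively, and no $C_l$ encloses $h$. Taking $j$ in $Q_1$, in $Q_2$ and in $O\setminus\{h\}$ gives
\[
\chi_E=\chi_{B'},\qquad \chi_E=\chi_{A'},\qquad \chi_E+\chi_F=\chi_{A'}+\chi_{B'} .
\]
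So all four numbers are equal.

\smallskip
\noindent\textit{Step 4: removing $\kappa$.} By Step 3, one side $\Delta$ of $\kappa$ contains only components labelled by curves $C_l$. Thus $\rho(\pi_1\Delta)$ is generated by left-handed twists whose product is $g^{\pm1}$. By Lemma~\ref{lem:arcs}(1), each of them fixes $\gamma$, so $\rho(\pi_1\Delta)$ fixes $e$ pointwise.

Enlarge $\Delta$ by a thin collar across $\kappa$. On a component of its preimage, all lifts of the new boundary circle are mapped into the same half-edge. We can therefore redefine $f$ equivariantly over the enlarged $\Delta$ with values in that half-edge, sending the components of $\partial Z$ in $\Delta$ to its vertex. This removes $\kappa$ and creates no new circles, contrary to minimality.
\end{proof}

\subsection{\textbf{Positive factorizations}}

We now study the equation $\tau_{A'}\tau_{B'}=\tau_A\tau_B$, where $I(A,B)>0$. Let $\mathcal F$ be the set of its solutions $(A',B')$. Let $G\subset\Map(\Sigma)$ be generated by the twists along all the curves occurring in $\mathcal F$.

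\begin{lemma}\label{lem:free}
The group $G$ is freely generated by two Dehn twists $x,y$. For each $(A',B')\in\mathcal F$, one of $\tau_{A'},\tau_{B'}$ is conjugate in $G$ to $x$, and the other to $y$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:arcs}, an arc joining two different boundary components misses one pair in $\mathcal F$ if and only if it misses all of them. After cutting along such arcs, we may assume that there are none. As $A$ and $B$ intersect, $\Sigma$ still has at least four boundary components. Two disjoint curves leave only three regions, so every pair in $\mathcal F$ intersects. Each complementary region of such a pair contains at most one boundary component, so every pair fills $\Sigma$.

Collapse the boundary components to punctures, and let $\bar G$ be the image of $G$. Each pair in $\mathcal F$ spans a Teichm\"uller disk, and we claim that these disks coincide. With four punctures, each is the whole Teichm\"uller space. With more, every pair meets in at least four points, since two curves meeting twice leave only four regions. Each disk then contains the axis of the same pseudo-Anosov class $\tau_A\tau_B$, which proves the claim.

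So $\bar G$ acts on this disk $\mathbb D$, properly discontinuously and by orientation-preserving isometries. Point stabilizers are finite, and the pure mapping class group of a punctured sphere is torsion free. Hence the action is free, and $V=\mathbb D/\bar G$ is an oriented hyperbolic surface with fundamental group $\bar G$.

The generating twists are parabolic and all turn in the same direction. None is a proper power. To see this, forget all but two punctures on each side of the curve; the twist becomes a basis element of the pure mapping class group of the four-punctured sphere, which is free. So each generating twist $\tau_C$ is the positively oriented simple loop about a cusp $e_C$ of $V$. Twists with the same cusp are conjugate in $\bar G$.

For $(A',B')\in\mathcal F$ we have $e_A+e_B-e_{A'}-e_{B'}=0$ in $H_1(V)$. If the left side were nonzero as a formal sum of cusps, one cusp would have a positive coefficient and another a negative one. Intersecting with a line joining these two cusps would give a contradiction. Hence $\{e_{A'},e_{B'}\}=\{e_A,e_B\}$, and $H_1(V)$ is generated by $e_A$ and $e_B$.

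The group $\bar G$ is free because $V$ is noncompact. It is nonabelian because $I(A,B)>0$. So it has rank two, $e_A\neq e_B$, and $V$ is homeomorphic to an open pair of pants. Thus $\bar G$ has a free basis consisting of conjugates of $\tau_A$ and $\tau_B$. These are twists along curves $X$ and $Y$, and every curve occurring in $\mathcal F$ is in the $\bar G$-orbit of $X$ or $Y$. The twists $x=\tau_X$ and $y=\tau_Y$ in $\Map(\Sigma)$ lie in $G$ and generate a subgroup mapping isomorphically onto $\bar G$. This subgroup contains the twists along all curves in those orbits, so it equals $G$.
\end{proof}

In the free group on $x,y$, a \textit{splitting} of $w$ will mean a pair $(g_1,g_2)$ with $g_1g_2=w$, one entry being conjugate to $x$ and the other to $y$.

\begin{lemma}\label{lem:words}
\begin{enumerate}
\item An element $w$ has at most two Hurwitz classes of splittings.
\item If it has two, then each splitting has the form $(g_1,ugu^{-1})$, where $u=u_{s/d}(g_1,g)$ for some $g$, $s$ and $d$.
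\item If $u=u_{s/d}(x,y)$, then $xuyu^{-1}$ has two classes. No automorphism that permutes the conjugacy classes of $x$ and $y$ carries one class to the other.
\end{enumerate}
\end{lemma}

\begin{proof}
Every splitting has a unique normal form $p\,(a,ubu^{-1})\,p^{-1}$, where $\{a,b\}=\{x,y\}$ and the reduced word $u$ neither begins with $a^{\pm1}$ nor ends with $b^{\pm1}$. The word $aubu^{-1}$ is cyclically reduced. After conjugating and renaming, a given splitting is $(x,uyu^{-1})$ in normal form. Write
\[
w=xuyu^{-1}=a_0a_1\cdots a_{2d-1}
\]
letter by letter, so that $a_0=x$ and $a_d=y$. Extend the $a_i$ periodically, and let $\epsilon_i=\pm1$ be the exponent of $a_i$. Define $p_i$ by $p_0=1$ and $p_{i+1}=p_ia_i$. These are the vertices on the axis of $w$ in the Cayley tree, that is, the elements $p$ for which $p^{-1}wp$ is cyclically reduced.

Call $k\in\mathbb Z$ a \textit{center} if
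\[
\epsilon_k=\epsilon_{k+d}=1\qquad\text{and}\qquad a_{k+i}=a_{k-i}^{-1}\ \text{ whenever } d\nmid i .
\]
By the normal form, the splittings of $w$ correspond bijectively to the centers, through
\[
\sigma_k=p_k\,(a_k,\;u_ka_{k+d}u_k^{-1})\,p_k^{-1},\qquad u_k=a_{k+1}\cdots a_{k+d-1}.
\]
A Hurwitz move takes $\sigma_k$ to $\sigma_{k+d}$. So Hurwitz classes correspond to centers modulo $d$.

(1) Put $\zeta=\exp(2\pi\sqrt{-1}/d)$ and $z=\sum_{i=0}^{2d-1}\epsilon_i\zeta^i$. If $k$ is a center, then
\[
2\operatorname{Re}(\zeta^{-k}z)=\sum_{i=0}^{2d-1}(\epsilon_{k+i}+\epsilon_{k-i})\zeta^i=4 .
\]
Hence all the points $\zeta^k$ lie on one straight line. A line meets the unit circle at most twice, so there are at most two centers modulo $d$.

(3) Here $\epsilon_i=(-1)^{\lfloor si/d\rfloor}$ for all $i$. Indeed, this sequence has period $d$ because $s$ is even, and it satisfies $\epsilon_{-i}=-\epsilon_i$ for $d\nmid i$. Choose $k$ with $sk=\ell d-1$ for some integer $\ell$, which is necessarily odd. Then $\epsilon_k=(-1)^{\ell-1}=1$, and for $d\nmid i$,
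\[
\epsilon_{k+i}=(-1)^{\ell+\lfloor (si-1)/d\rfloor}=-\epsilon_i .
\]
So $k$ is a center and $k\not\equiv0\pmod d$. Moreover, the exponent sequence of the word in the normal form is $(\epsilon_1,\dots,\epsilon_{d-1})$ throughout one class, and its negative throughout the other. This sequence is unchanged by inner automorphisms and by interchanging $x$ and $y$. These generate all automorphisms permuting the two conjugacy classes, by Nielsen's isomorphism $\mathrm{Out}(F_2)\cong GL(2,\mathbb Z)$.

(2) Let $0$ and $k$ be centers with $0<k<d$, and put $e=\gcd(k,d)$. Composing the two reflections gives $a_{i+2k}=a_i^{\pm1}$ for all $i$, and $a_{i+2k}=a_i$ when $e\nmid i$. By periodicity the same holds with $2e$ in place of $2k$. Since $a_0=x$ and $a_d=y$, the number $d/e$ is odd, and hence at least $3$. With $v=a_1\cdots a_{e-1}$ we get
\[
w=x^{\pm1}\,(vyv^{-1})^{\pm1}\,x^{\pm1}\,(vyv^{-1})^{\pm1}\cdots .
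\]
This is an alternating word of length $2d/e$ in $x$ and $g=vyv^{-1}$, with centers $0$ and $k/e$. Replacing $y$ by $g$, we may assume that $e=1$, that $d$ is odd, and that the letters alternate.

Choose an even $s$ with $sk\equiv-1\pmod d$. By the proof of (3), the alternating word with exponents $(-1)^{\lfloor si/d\rfloor}$ also has centers $0$ and $k$. The termwise product of the two exponent sequences is invariant under $i\mapsto-i$, $i\mapsto2k-i$ and $i\mapsto i+2d$, and hence under $i\mapsto i+2$. It equals $1$ at $0$ and at $d$, so it is identically $1$. Therefore $u=u_{s/d}(x,g)$.
\end{proof}

\subsection{\textbf{Stein fillings of certain planar open books}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that a positive factorization of $\Phi$ has type (b) in Lemma~\ref{lem:comb}. Cancel the boundary twists about $O\cup P$, which are central, and collapse the components in $Q_1\cup Q_2$ to punctures. Lemma~\ref{lem:lantern} then gives $I(A,B)=0$, a contradiction.

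So every positive factorization has type (a), and its two remaining twists have product $\tau_A\tau_B$. Hurwitz moves involving a boundary twist only change its position. Hence the Hurwitz classes of factorizations of $\Phi$ correspond to those of pairs in $\mathcal F$. By Lemma~\ref{lem:free}, these pairs are the splittings of $\tau_A\tau_B$ in $G$, so there are at most two classes by Lemma~\ref{lem:words}(1).

If $(A,B)$ is exceptional, with $B=u_{s/d}(\tau_A,\tau_Y)(Y)$, then $Y$ intersects $A$, since otherwise $B=Y$. So $\tau_A$ and $\tau_Y$ freely generate a free group, and Lemma~\ref{lem:words}(3) gives two classes.

Conversely, suppose that there are two classes. Lemma~\ref{lem:words}(2) gives $g\in G$ with $\tau_B=ugu^{-1}$ and $u=u_{s/d}(\tau_A,g)$. Then $g=\tau_Y$ for $Y=u^{-1}(B)$, so $(A,B)$ is exceptional. Both classes lie in $\langle\tau_A,\tau_Y\rangle$, which therefore equals $G$. An orientation-preserving diffeomorphism of $\Sigma$ carrying one class to the other would commute with $\tau_A\tau_B$. It would thus induce an automorphism of $G$ permuting the conjugacy classes of $\tau_A$ and $\tau_Y$, which Lemma~\ref{lem:words}(3) forbids. This proves (1), and (2) follows from Theorem~\ref{thm:wendl}.
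\end{proof}

\subsection{\textbf{Proofs of the corollaries}}

\begin{proof}[Proof of Corollary~\ref{cor:arith}]
Suppose that $B=u(Y)$ with $u=u_{s/d}(\tau_A,\tau_Y)$. The number $m=I(A,Y)$ is even and positive. Apply Thurston's construction on the subsurface filled by $A$ and $Y$, and let $\hat x,\hat y$ be the matrices in \eqref{eq:matrices}. We have $\hat y^{T}=\hat x^{-1}$ and $\epsilon_{d-i}=-\epsilon_i$. So the matrix of $u$ is $\hat v\hat v^{T}$, where $v$ is the first half of the word $u$.

Let $(b,c)$ be the bottom row of $\hat v$. Then $b$ and $c$ are coprime and $b$ is even. Also $b\neq0$. Otherwise $\hat v$ would commute with $\hat x$, whereas $v$ is a reduced word beginning with $\tau_Y^{\pm1}$.

The curve $B$ is a closed flat geodesic with holonomy $\hat v\hat v^{T}(0,m)^T$, whose vertical component is $m(b^2+c^2)$. The horizontal cylinder about $A$ has width $1$, and transverse flat geodesics are in minimal position. Hence
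\[
I(A,B)=m(b^2+c^2).
\]
The second factor is odd, greater than $1$, and a sum of two coprime squares. All of its prime factors are therefore congruent to $1$ modulo $4$, and $I(A,B)\geq10$. Theorem~\ref{thm:main} now gives the first assertion.

In \cite[Theorem 1.1]{KL}, the two curves meet in four points, and each separates the untwisted components called $c_0$ and $c_{n+q}$ there. This gives the second assertion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:leg}]
The given open book is obtained from the positive Hopf band by positive stabilizations, so it supports $(S^3,\xi_{std})$. Legendrian surgery along $B$ multiplies the monodromy by $\tau_B$. The components $c_0$ and $c_n$ are untwisted, so (H) holds and Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{\textbf{Contact manifolds with more than one Stein filling}}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
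(1) Identify the non-boundary curves on a four-holed sphere with primitive vectors in $\mathbb Z^2$ up to sign, so that $\tau_v(w)=w+2\det(v,w)\,v$. For odd $q\geq5$, let
\[
X=(1,0),\qquad Y=(2,q),\qquad x=\tau_X,\qquad y=\tau_Y,\qquad a=1+4q^2 .
\]
Put $A=X$ and $B=yx^{-1}(Y)$. By \eqref{eq:basic}, $\tau_A\tau_B$ has factorizations with vanishing cycles $(X,\,yx^{-1}(Y))$ and $(x(Y),\,y(X))$. The map $y^{-1}$ takes the second pair to $(y^{-1}x(Y),\,X)$. We compute
\[
yx^{-1}(Y)=aY-2qX=(\beta_-,qa),\qquad y^{-1}x(Y)=aY+2qX=(\beta_+,qa),
\]
where $\beta_\pm=2a\pm2q$.

The fundamental group of each filling is $\pi_1(\Sigma)$ modulo its two vanishing cycles. This is also the fundamental group of $\Sigma\times[0,1]$ with a 2-handle attached along one curve on each side, which is a 2-bridge link exterior. So the two groups are those of the 2-bridge knots $K(qa,\beta_-)$ and $K(qa,\beta_+)$.

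A prime knot is determined up to mirror image by its group \cite{GL}. By Schubert's classification \cite{Sc}, our two groups are therefore isomorphic only if
\[
\beta_+\equiv\pm\beta_-\quad\text{or}\quad\beta_+\beta_-\equiv\pm1\pmod{qa}.
\]
Modulo $a$ we have $\beta_+-\beta_-\equiv4q\not\equiv0$ and $\beta_+\beta_-\equiv1\not\equiv-1$. Modulo $q$ we have $\beta_++\beta_-\equiv4\not\equiv0$ and $\beta_+\beta_-\equiv4\not\equiv1$. So the groups are not isomorphic, and by Theorem~\ref{thm:main} there are exactly two fillings. Different values of $q$ give knots with different determinants, and hence different contact manifolds.

(2) If (H) fails, one of the twists in $\Phi$ is along a curve $C$ that cuts off $r\geq3$ boundary components, all twisted. Here $C$ is $A$ or $B$, or is parallel to $c_0$ if no component is untwisted. Renumber these components as $c_1,\dots,c_r$. The generalized lantern relation \cite{EMV,PV} reads
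\[
\tau_C\,\tau_1\cdots\tau_{r-1}\,\tau_r^{\,r-2}=\tau_{C'}\,\tau_{C_1}\cdots\tau_{C_{r-1}},
\]
where $C'$ cuts off $c_1,\dots,c_{r-1}$ and $C_i$ cuts off $c_i,c_r$. This substitution shortens the factorization by $r-2$. Repeat it with $C'$, and continue until only two components are cut off. In total this uses $r-2$ copies of each of $\tau_1,\dots,\tau_r$. So if $m_1,\dots,m_r\geq r-2$, there are positive factorizations of $r-1$ different lengths. The corresponding fillings have $r-1$ different Euler characteristics.
\end{proof}

\begin{remark}
Adding one boundary twist to the monodromies in the proof of Theorem~\ref{thm:sharp}(1) gives contact homology spheres whose two Lefschetz fibrations are contractible and not isomorphic. Oba \cite{Ob} states that a Stein fillable homology sphere supported by a four-holed sphere has a unique Stein filling up to diffeomorphism. The arXiv version of that paper deduces this from uniqueness of the factorization up to Hurwitz moves and conjugation, which fails in these examples. We have not determined whether these two contractible fillings are diffeomorphic. More generally, we do not decide for every exceptional pair whether its two fibrations have diffeomorphic total spaces.
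\end{remark}

\end{document}
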